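\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\bR{\mathbb R}
\def\bN{\mathbb N}
\def\bC{\mathbb C}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cB{\mathcal B}
\def\cC{\mathcal C}
\def\cP{\mathcal P}
\def\eps{\varepsilon}
\def\tr{\mathrm{tr}}
\def\Tr{\mathrm{Tr}}
\def\1{\mathbf 1}

\begin{document}
\title[Free pressure and free entropy]
{An elementary comparison of free pressure and free entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hiai's theorem that the microstate free entropy is a Legendre transform of
free pressure is proved by integrating one pointwise Gaussian bound. The same
bound and the Schwarz inequality show that his quantity $\eta$ equals the free
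entropy for generators of a factor, which gives a common proof of his
equalities for free and for $R$-diagonal variables.
\end{abstract}

\maketitle

\section*{Introduction}

In statistical mechanics one recovers the entropy from the pressure by a
Legendre transform. F.~Hiai \cite{Hi} examined how far this remains true for
D.~Voiculescu's microstate free entropy $\chi$ \cite{V2}. He defined a free
pressure on noncommutative polynomials and a second one on their tensor square,
with Legendre transforms $\eta_R$ and $\tilde\eta_R$ depending on a norm cutoff
$R$. His main theorem \cite[Theorem 6.4]{Hi} states that
$$
\eta_R\ge\tilde\eta_R=\chi_R
$$
for all tuples of selfadjoint variables and all $R>0$. He complemented it by
showing that $\eta=\chi$ for free variables and for $R$-diagonal variables
\cite[Theorem 4.5\,(2), Corollary 5.3]{Hi}. The identity $\tilde\eta_R=\chi_R$
is akin to Bryc's inverse of Varadhan's lemma \cite[\S4.4]{DZ}. An orbital
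analog is in \cite[\S6]{HU}, and related results for a much larger class of
test functions are in \cite{Je}.

The purpose of this note is to prove the main theorem directly from the
definitions, and then to obtain both complements from the same estimate. The
proof of the main theorem in \cite{Hi} is not long, and we retain its easy half
and its quadratic test element. Its other half, however, appeals to the
asymptotic volume of the operator norm ball, a result of random matrix theory
\cite[\S5.6]{HP}. The complements rest there on three deeper theorems: the
one-variable duality obtained from weighted potential theory \cite{HMP}, the
additivity of $\chi$ for free variables obtained from asymptotic freeness
\cite{V2}, and the computation of $\chi$ for $R$-diagonal variables
\cite{HP,NSS}. None of these four results is used below, and neither is any
statement proved in \cite{Hi}.

Section 1 contains the definitions. In Section 2 we prove the main theorem.
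Outside the set of microstates the Gibbs weight is bounded by a small multiple
of a Gaussian probability density, so the only integral to be evaluated is
$\int_\bR e^{-\pi s^2}ds=1$. A reader interested only in the main theorem can
stop there.

In Section 3 we deduce that $\eta_R=\chi_R$ whenever the variables generate a
factor. This was left open by Ph.~Biane and Y.~Dabrowski
\cite[Introduction]{BD}, who proved the corresponding equality for a different
concave modification of $\chi$. The idea of using polynomials whose traces
almost peak at a given factorial state is theirs. They obtain such polynomials
from the theory of the Poulsen simplex \cite[\S5]{BD}, whereas we write them
down as sums of squares. In Section 4 the free and the $R$-diagonal cases
follow together, since apart from degenerate situations the variables generate
a factor.

\section{Preliminaries}

Throughout, $\cM$ is a von Neumann algebra with a faithful normal tracial state
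$\tau$, and $a=(a_1,\dots,a_N)$ is a tuple of selfadjoint elements of $\cM$. We
write $\cP$ for the $*$-algebra $\bC\langle X_1,\dots,X_N\rangle$ of
polynomials in selfadjoint noncommuting indeterminates, and $W_r$ for the set
of words $X_{i_1}\cdots X_{i_k}$ with $1\le k\le r$.

Let $\tr_n=n^{-1}\Tr$ on $n\times n$ matrices. The selfadjoint ones form an
$n^2$-dimensional Euclidean space $M_n^{sa}$ with squared norm $\Tr(A^2)$,
whose Lebesgue measure is denoted by $\Lambda_n$. To absorb the usual
normalizing term $\frac N2\log n$, we work with the measure
$$
m_n:=n^{Nn^2/2}\Lambda_n^{\otimes N}\quad\text{on }(M_n^{sa})^N.
$$
For $R>0$ let $B_{n,R}$ be the set of $A=(A_1,\dots,A_N)\in(M_n^{sa})^N$ with
$\|A_i\|\le R$ for all $i$. The {\it free entropy} \cite{V2} is given by
\begin{gather*}
\Gamma_R(a;n,r,\eps):=\bigl\{A\in B_{n,R}:
|\tr_n(w(A))-\tau(w(a))|\le\eps\text{ for all }w\in W_r\bigr\},\\
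\chi_R(a;r,\eps):=\limsup_{n\to\infty}\frac1{n^2}
\log m_n\bigl(\Gamma_R(a;n,r,\eps)\bigr),\\
\chi_R(a):=\inf_{r\in\bN,\,\eps>0}\chi_R(a;r,\eps),\qquad
\chi(a):=\sup_{R>0}\chi_R(a).
\end{gather*}

\begin{definition}[{\cite{Hi}}]\label{D-1.1}
The {\it free pressures} of selfadjoint elements $p\in\cP$ and
$q\in\cP\otimes\cP$ are
\begin{align*}
\pi_R(p)&:=\limsup_{n\to\infty}\frac1{n^2}\log
\int_{B_{n,R}}e^{-n^2\tr_n(p(A))}\,dm_n(A),\\
\pi_R^{(2)}(q)&:=\limsup_{n\to\infty}\frac1{n^2}\log
\int_{B_{n,R}}e^{-n^2(\tr_n\otimes\tr_n)(q(A))}\,dm_n(A).
\end{align*}
Their Legendre transforms at $a$ are
$$
\eta_R(a):=\inf_{p=p^*}\bigl\{\tau(p(a))+\pi_R(p)\bigr\},\qquad
\tilde\eta_R(a):=\inf_{q=q^*}
\bigl\{(\tau\otimes\tau)(q(a))+\pi_R^{(2)}(q)\bigr\},
$$
and $\eta(a)$, $\tilde\eta(a)$ are the suprema of these over $R>0$.
\end{definition}

\section{Equality $\tilde\eta=\chi$}

The following is \cite[Theorem 6.4]{Hi}; it includes
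\cite[Theorem 4.5\,(1)]{Hi}. No relation between $R$ and the norms $\|a_i\|$ is
assumed.

\begin{thm}\label{T-2.1}
For every tuple $a$ and every $R>0$,
$$
\eta_R(a)\ge\tilde\eta_R(a)=\chi_R(a),
\qquad\text{and hence}\qquad
\eta(a)\ge\tilde\eta(a)=\chi(a).
$$
\end{thm}

\begin{proof}
Taking $q=p\otimes\1$ shows that $\eta_R\ge\tilde\eta_R$. Given $q=q^*$ and
$\delta>0$, we have
$(\tr_n\otimes\tr_n)(q(A))\le(\tau\otimes\tau)(q(a))+\delta$ on
$\Gamma_R(a;n,r,\eps)$ for suitable $r,\eps$ and all $n$, because the left side
is a fixed polynomial in finitely many moments of $A$. Integrating over this
set alone gives $(\tau\otimes\tau)(q(a))+\pi_R^{(2)}(q)\ge\chi_R(a)-\delta$.
Thus $\tilde\eta_R\ge\chi_R$.

For the converse, fix $r$ and $\eps$. Put $w^\circ:=w-\tau(w(a))\1$ and, as in
\cite{Hi}, $q_r:=\sum_{w\in W_r}w^\circ\otimes(w^\circ)^*$. This element is
selfadjoint since $W_r^*=W_r$, and
$$
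(\tau\otimes\tau)(q_r(a))=0,\qquad
D_r(A):=(\tr_n\otimes\tr_n)(q_r(A))=\sum_{w\in W_r}|\tr_n(w^\circ(A))|^2.
$$
In orthonormal coordinates, $\int_\bR e^{-\pi s^2}ds=1$ shows that
$g_n(A):=\exp\bigl(-\pi n\sum_i\Tr(A_i^2)\bigr)$ is a probability density for
$m_n$. On $B_{n,R}$ we have $g_n\ge e^{-\pi NR^2n^2}$ and $D_r\ge0$, with
$D_r>\eps^2$ outside $\Gamma_R(a;n,r,\eps)$. So for every $t>0$,
\begin{equation}\label{F-2.1}
e^{-n^2tD_r}\le 1_{\Gamma_R(a;n,r,\eps)}+e^{n^2(\pi NR^2-t\eps^2)}g_n
\qquad\text{on }B_{n,R}.
\end{equation}
Integrating, and bounding a sum of two terms by twice the larger, we get
\begin{equation}\label{F-2.2}
\tilde\eta_R(a)\le\pi_R^{(2)}(tq_r)
\le\max\bigl\{\chi_R(a;r,\eps),\ \pi NR^2-t\eps^2\bigr\}.
\end{equation}
Now let $t\to\infty$ and take the infimum over $r$ and $\eps$.
\end{proof}

\begin{remark}\label{R-2.2}
The proof is unchanged if $\limsup$ is replaced everywhere by $\liminf$ or by
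the limit along a free ultrafilter. It also works without cutoff
($R=\infty$), where $B_{n,R}$ has infinite volume. Indeed, for $r\ge2$ and
$\sigma:=\sum_i\tau(a_i^2)$ we have
$\sum_i\tr_n(A_i^2)\le\sigma+\sqrt{ND_r(A)}$. Hence for $t\ge\pi\sqrt N/\eps$
the constant $\pi NR^2$ in \eqref{F-2.1} and \eqref{F-2.2} can be replaced by
$\pi(\sigma+\sqrt N\eps)$.
\end{remark}

\section{Equality $\eta=\chi$ for generators of a factor}

The Schwarz inequality bounds $|\tr_n(w^\circ(A))|^2$ by a single trace, and we
are free to subtract commutators from $w^\circ$ before applying it. In a factor
this can be done so that the loss at $a$ is arbitrarily small. The reason is
the following standard consequence of averaging over unitaries. We write
$\|b\|_2:=\tau(b^*b)^{1/2}$, and $[\cP,\cP]$ for the linear span of the
commutators in $\cP$.

\begin{lemma}\label{L-3.1}
Assume that $\cN:=\{a_1,\dots,a_N\}''$ is a factor. Then every $b\in\cN$ with
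$\tau(b)=0$ lies in the $\|\cdot\|_2$-closure $V$ of
$\{c(a):c\in[\cP,\cP]\}$.
\end{lemma}

\begin{proof}
Polynomials in $a$ are $\|\cdot\|_2$-dense in $\cN$, and a commutator is
$\|\cdot\|_2$-continuous in each entry separately. Hence $V$ contains all
commutators in $\cN$, and in particular $b-ubu^*=[bu^*,u]$ for each unitary
$u\in\cN$. Thus $b-K\subset V$, where $K\subset\cN$ is the
$\|\cdot\|_2$-closed convex hull of the elements $ubu^*$. The unique element of
least $\|\cdot\|_2$-norm in $K$ is fixed by all unitary conjugations, so it is
a scalar. Its trace is $0$, so $0\in K$ and $b\in V$.
\end{proof}

\begin{thm}\label{T-3.2}
If $\{a_1,\dots,a_N\}''$ is a factor, then $\eta_R(a)=\chi_R(a)$ for every
$R>0$.
\end{thm}

\begin{proof}
Fix $r\in\bN$ and $t>0$. For any choice of $c_w\in[\cP,\cP]$, set
$$
p:=t\sum_{w\in W_r}(w^\circ-c_w)^*(w^\circ-c_w).
$$
Since $\tr_n(c_w(A))=0$ and $\tr_n(Y^*Y)\ge|\tr_n(Y)|^2$, we have
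$\tr_n(p(A))\ge tD_r(A)$ for all $A$. Therefore
$\pi_R(p)\le\pi_R^{(2)}(tq_r)$. By Lemma \ref{L-3.1} the $c_w$ can be chosen to
make $\tau(p(a))=t\sum_w\|w^\circ(a)-c_w(a)\|_2^2$ arbitrarily small, so
$\eta_R(a)\le\pi_R^{(2)}(tq_r)$. Now \eqref{F-2.2} gives
$\eta_R(a)\le\chi_R(a)$, and Theorem \ref{T-2.1} gives the reverse inequality.
\end{proof}

\section{Free variables and $R$-diagonal variables}

For selfadjoint $b\in\cM$ with distribution $\mu$, put
$\Sigma(b):=\iint\log|s-t|\,d\mu(s)\,d\mu(t)$; this is $-\infty$ if $\mu$ has
an atom. A {\it Haar unitary} is a unitary $u$ with $\tau(u^k)=0$ for all
$k\ne0$. If $\mu$ has no atoms, then $\{b\}''$ contains the Haar unitary
$e^{2\pi iF(b)}$, where $F$ is the distribution function of $\mu$. In this
section we quote four basic facts.

\begin{itemize}
\item[(a)] Let $\Delta(\lambda):=\prod_{j<k}(\lambda_j-\lambda_k)$. Under
$\Lambda_n$ the unordered eigenvalues of $A$ have density
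$C_n\Delta(\lambda)^2$ on $\bR^n$, and under $\Lambda_n^{\otimes2}$ those of
$(A_1+iA_2)^*(A_1+iA_2)$ have density $C_n'\Delta(\lambda)^2$ on
$[0,\infty)^n$, where
$$
C_n=\frac{(2\pi)^{n(n-1)/2}}{\prod_{j=1}^nj!},\qquad
C_n'=\frac{\pi^{n^2}}{\prod_{j=1}^nj!\,(j-1)!}.
$$
These are the classical Jacobian formulas; see \cite[Chapter 4]{HP}.

\item[(b)] If $x\in\cM$ is $R$-diagonal with trivial kernel, then in its polar
decomposition $x=u|x|$ the element $u$ is a Haar unitary $*$-free from $|x|$
\cite{NS}.

\item[(c)] For a single variable, $\chi(b)=\Sigma(b)+\frac12\log2\pi+\frac34$
\cite[Proposition 4.5]{V2}. We need this only in the case $N=1$.

\item[(d)] $\chi_R(a)=\chi(a)$ if $R>\max_i\|a_i\|$
\cite[Proposition 2.4]{V2}.
\end{itemize}

Fact (d) extends to $R=\max_i\|a_i\|>0$. Indeed, given $r$ and $\eps$, for all
$s<1$ close to $1$ and all $n$ we have
$s\,\Gamma_{R/s}(a;n,r,\eps/2)\subset\Gamma_R(a;n,r,\eps)$. Hence
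$\chi_R(a;r,\eps)\ge\chi(a)+N\log s$, and we let $s\to1$.

The first lemma is well known (see \cite{Po}); we include the short proof.

\begin{lemma}\label{L-4.1}
Let $\cB,\cC\subset\cM$ be free von Neumann subalgebras, each containing a Haar
unitary. Then $\cN:=(\cB\cup\cC)''$ is a factor.
\end{lemma}

\begin{proof}
The space $L^2(\cN)\ominus L^2(\cB)$ is the closed span of the elements
$y=bvb'$, where $b,b'\in\cB$ and $v$ is an alternating product of trace-zero
elements of $\cC$ and $\cB$ that begins and ends in $\cC$. For such elements
freeness gives
$$
\langle b_1v_1b_1',b_2v_2b_2'\rangle
=\langle b_1,b_2\rangle\langle v_1,v_2\rangle\langle b_1',b_2'\rangle.
$$
If $u\in\cB$ is a Haar unitary, then $\langle u^kb_1,b_2\rangle\to0$ by
Bessel's inequality, and so $u^kyu^{-k}\to0$ weakly. A central $z\in\cN$
satisfies $\langle y,z\rangle=\langle u^kyu^{-k},z\rangle$ for all $k$, whence
$z\in L^2(\cB)$. In the same way $z\in L^2(\cC)$. The trace-zero parts of these
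two spaces are orthogonal, so $z=\tau(z)\1$.
\end{proof}

The second lemma disposes of the degenerate cases. Part (2) is, in view of (c),
the inequality of \cite[Theorem 5.1]{Hi}. The proof uses the concavity of the
logarithmic energy, familiar from the large deviation theory of random matrices
\cite{BG}, \cite[Chapter 5]{HP}.

\begin{lemma}\label{L-4.2}
Let $R>0$.
\begin{itemize}
\item[(1)] $\eta_R(a)\le\Sigma(a_i)+\frac12\log2\pi+\frac34+\pi(N-1)R^2$ for
each $i$.
\item[(2)] If $N=2$ and $x=a_1+ia_2$, then
$\eta_R(a)\le\Sigma(x^*x)+\log\pi+\frac32$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $y\in\cP$ be $X_i$ in case (1) and $(X_1+iX_2)^*(X_1+iX_2)$ in case (2),
and write the assertion as $\eta_R(a)\le\Sigma(y(a))+\kappa$. Choose a compact
interval $J$ containing the spectra of $y(a)$ and of $y(A)$ for all $n$ and all
$A\in B_{n,R}$. By (a), under the restriction of $m_n$ to $B_{n,R}$ the
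eigenvalues of $y(A)$ have density at most $K_n\Delta(\lambda)^2$ on $J^n$,
where
$$
K_n=n^{n^2/2}C_n\,e^{\pi(N-1)R^2n^2}\ \text{ in case (1)},\qquad
K_n=n^{n^2}C_n'\ \text{ in case (2)}.
$$
In case (1) the exponential bounds the contribution of the other $N-1$
matrices, by comparison with the Gaussian density as in Section 2. Stirling's
formula gives $n^{-2}\sum_{j\le n}\log j!=\frac12\log n-\frac34+o(1)$, so
$n^{-2}\log K_n\to\kappa$ in both cases.

Let $\mu$ be the distribution of $y(a)$. For $\eps>0$ put
$$
L(s):=\frac12\log(s^2+\eps^2)
=\log\eps+\int_0^\infty(1-\cos s\xi)\,e^{-\eps\xi}\,\frac{d\xi}\xi,
\qquad h:=2L*\mu-\int L*\mu\,d\mu.
$$
If $\nu$ is a probability measure on $J$ and $\rho:=\nu-\mu$, then
$$
\iint L(s-t)\,d\nu(s)\,d\nu(t)-\int h\,d\nu
=\iint L(s-t)\,d\rho(s)\,d\rho(t)
=-\int_0^\infty|\hat\rho(\xi)|^2e^{-\eps\xi}\,\frac{d\xi}\xi\le0.
$$
Take $\nu=n^{-1}\sum_j\delta_{\lambda_j}$. Since $\log|s|\le L(s)$ and
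$L(0)=\log\eps$, we obtain
$$
\Delta(\lambda)^2\exp\Bigl(-n\sum_jh(\lambda_j)\Bigr)\le\eps^{-n}
\qquad\text{on }J^n.
$$
Let $f$ be a real polynomial with $h\le f\le h+\eps$ on $J$. The integral
defining $\pi_R(f(y))$ is then at most $K_n(|J|/\eps)^n$, so
$\pi_R(f(y))\le\kappa$. Consequently
$$
\eta_R(a)\le\int f\,d\mu+\kappa
\le\iint L(s-t)\,d\mu(s)\,d\mu(t)+\eps+\kappa.
$$
As $\eps\searrow0$, the right side decreases to $\Sigma(y(a))+\kappa$.
\end{proof}

We can now prove \cite[Theorem 4.5\,(2)]{Hi} and \cite[Corollary 5.3]{Hi}. The
latter assumes $R\ge\|x\|$, which implies the condition on $R$ below.

\begin{thm}\label{T-4.3}
Assume that $a_1,\dots,a_N$ are free, or that $N=2$ and $x=a_1+ia_2$ is
$R$-diagonal. Then for every $R>0$ with $R\ge\max_i\|a_i\|$,
$$
\eta(a)=\eta_R(a)=\chi(a).
$$
\end{thm}

\begin{proof}
By (d) and Theorem \ref{T-2.1} we have
$\chi(a)=\chi_R(a)\le\eta_R(a)\le\eta(a)$, so it remains to show that
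$\eta(a)\le\chi(a)$. For $N=1$ this follows from Lemma \ref{L-4.2}\,(1) and
(c). Let $N\ge2$. If the distribution of some $a_i$ (in the free case) or of
$x^*x$ (in the $R$-diagonal case) has an atom, then $\eta(a)=-\infty$ by Lemma
\ref{L-4.2}. Otherwise Lemma \ref{L-4.1} applies, in the free case to
$\{a_1\}''$ and $\{a_2,\dots,a_N\}''$, and in the $R$-diagonal case, by (b), to
$\{u,u^*\}''$ and $\{x^*x\}''$. So $a$ generates a factor, and Theorem
\ref{T-3.2} gives $\eta(a)=\chi(a)$.
\end{proof}

\begin{remark}\label{R-4.4}
Voiculescu \cite{V3} proved that $a$ generates a factor if $N\ge2$ and
$\chi(a)>-\infty$. By Theorem \ref{T-3.2} and (d), the conclusion of Theorem
\ref{T-4.3} therefore holds for every tuple of finite free entropy. Thus $\eta$
and $\chi$ can differ only where $\chi=-\infty$, as they do in the example of
\cite[Remark 4.6]{Hi}.
\end{remark}

\end{document}
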